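\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\lc}{\lambda^{\mathrm{c}}}
\newcommand{\zz}{\mathbin{\text{\textcircled{\scriptsize z}}}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Spectral gaps and zig-zag products of dimension expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

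\begin{abstract}
We attach a spectral parameter to any tuple of invertible matrices over an arbitrary field. It is the norm of a nonlinear Markov operator acting on real filtrations. This parameter is submultiplicative and satisfies both Cheeger inequalities, so that dimension expansion is equivalent to a spectral gap. We deduce a mixing lemma and a hitting lemma for subspaces.

We then show that the zig-zag theorem is false for dimension expanders: over every algebraically closed field, the zig-zag product of two dimension expanders can have an almost invariant subspace of half dimension. The theorem does hold, with the same bound as for graphs, when the small factor expands completely, that is, in the presence of an arbitrary multiplicity space. Quantum expanders have this property. Hence, in characteristic zero, the degree of any dimension expander can be reduced to a constant with an arbitrarily small loss in the spectral parameter.
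\end{abstract}
\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

Dimension expanders (that is, small families of matrices with no almost invariant subspace) were proposed by Wigderson as a linear analogue of expander graphs, see \cite{DS,LZ}. They have been constructed in characteristic zero by Lubotzky and Zelmanov \cite{LZ}, over large fields by Forbes and Guruswami \cite{FG} (see also \cite{GRX}), and over all fields by Bourgain and Yehudayoff \cite{BY}.

Expander graphs owe much of their usefulness to the equivalence of three properties: vertex expansion, edge expansion, and the existence of a spectral gap. The last one behaves well under composition. It yields the mixing lemma, the analysis of random walks, and the zig-zag theorem of Reingold, Vadhan and Wigderson \cite{RVW}, see \cite{HLW}.

For subspaces, the vertex and edge forms of expansion are again equivalent, as shown by Li, Qiao, Wigderson, Wigderson and Zhang \cite{LQWWZ}, but the spectral form has been missing. The obvious candidate is the gap of the quantum channel defined by a tuple of unitary matrices. Such a gap implies dimension expansion \cite{LZ}. However the converse is false \cite{LQWWZ}, and the notion has no meaning in positive characteristic. The situation is similar for products. There is a zig-zag theorem for quantum expanders \cite{BST} and a replacement product for monotone expanders \cite{DW}, but their proofs rest on a Hermitian form or on an ordered basis, which a general dimension expander does not respect. This leaves the following problems:
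\begin{itemize}
\item Is dimension expansion, over an arbitrary field, equivalent to a spectral gap?
\item Do dimension expanders satisfy mixing and hitting lemmas?
\item Is the zig-zag product of two dimension expanders a dimension expander?
\item If not, which hypothesis makes the zig-zag theorem true?
\end{itemize}
We answer the first two positively and the third negatively, and we supply a hypothesis for the fourth.

In Section~\ref{sect-gap}, we define the spectral parameter $\lambda(T)$ of a tuple $T$ of automorphisms of a vector space. The definition is that of the second singular value of a graph, with real functions on the vertices replaced by real filtrations of the space. Filtrations cannot be added, but they can be averaged by a Harder--Narasimhan construction, and this is enough to prove that
$$\lambda(ST)\le\lambda(S)\lambda(T)\qquad\text{and}\qquad \frac{h(T)^2}{4}\le 1-\lambda(T)\le 2h(T),$$
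where $h(T)$ is the edge expansion and, for the lower bound, $T$ is lazy (Theorem~\ref{thm-gap}). The mixing and hitting lemmas follow (Theorem~\ref{thm-mix}).

In Section~\ref{sect-false}, we disprove the zig-zag theorem for dimension expanders (Theorem~\ref{thm-false}). The counterexample comes from a dimension expander which commutes, up to matrices of bounded rank, with a diagonal matrix far from being scalar. It is a variant of the construction of \cite{FG}.

In Section~\ref{sect-zigzag}, we introduce the complete spectral parameter $\lc(S)\ge\lambda(S)$ and prove, over any field, that
$$1-\lambda(T\zz S)\ge\bigl(1-\lc(S)\bigr)^2\bigl(1-\lambda(T)\bigr)$$
(Theorem~\ref{thm-zigzag}). Nothing is assumed about the large factor $T$. We construct tuples of bounded degree with small $\lc$ in characteristic zero, and tuples of logarithmic degree with an inverse polylogarithmic gap over all fields. We do not construct completely expanding tuples of bounded degree in positive characteristic. In particular we do not obtain a zig-zag proof of the theorem of Bourgain and Yehudayoff.

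Several of our tools come from elsewhere. The pairing of filtrations and the interpretation of Harder--Narasimhan filtrations as convex projections can be found in the work of Cornut \cite{Cor}, and Hamada and Hirai \cite{HH} used the same geometry to compute noncommutative ranks. Spectral calculus and zig-zag products for maps from graphs to metric spaces are due to Mendel and Naor \cite{MN}. The few facts that we need about filtrations are proved in Section~\ref{sect-prelim}.

\section{Preliminaries and notations}\label{sect-prelim}

Throughout, $\kk$ is a field and vector spaces are finite-dimensional over $\kk$. The symbol $\av$ denotes the average over a finite set of indices. In this section $V$ is a vector space of dimension $n\ge1$.

\subsection{Tuples and dimension expansion}
A \emph{tuple of degree $d$} on $V$ is a family $T=(A_1,\dots,A_d)$ in $\GL(V)$. If $S=(B_j)$ is another one, then $ST$ is the tuple $(B_jA_i)_{i,j}$. A tuple is \emph{lazy} if at least half of its entries are the identity. We denote by $T^\flat$ the lazy tuple obtained by adjoining $d$ identities to $T$, and by $T^\top$ the tuple of transposes, which acts on $V^*$.

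For $A\in\GL(V)$ and a subspace $X$ of $V$, set
$$\delta_A(X)=\dim X-\dim(X\cap AX).$$
This is the rank of the map $X\to V/X$ induced by $A$. We have
\begin{equation}\label{eq-delta}
\delta_{A^{-1}}=\delta_A,\qquad \delta_{AB}\le\delta_A+\delta_B,\qquad \delta_{A^\top}(X^\perp)=\delta_A(X).
\end{equation}
Set $\delta_T=\av_i\delta_{A_i}$. For $n\ge2$, the \emph{one-sided edge expansion} of $T$ (see \cite{LQWWZ}) and its \emph{edge expansion} are
$$h_+(T)=\min_{0<\dim X\le n/2}\frac{\delta_T(X)}{\dim X},\qquad
h(T)=\min_{0\ne X\ne V}\frac{\delta_T(X)}{\min(\dim X,\codim X)}.$$
Clearly
\begin{equation}\label{eq-vertex}
\delta_T(X)\le\dim\Bigl(X+\sum_iA_iX\Bigr)-\dim X\le d\,\delta_T(X).
\end{equation}
So tuples of bounded degree form a family of \emph{dimension expanders}, in the usual sense, exactly when $h_+$ is bounded away from $0$.

By \eqref{eq-delta}, $h(T)=\min(h_+(T),h_+(T^\top))$. Thus $h$ is bounded away from $0$ when both the tuples and their transposes are dimension expanders. On $\kk^n$ this can always be arranged by adjoining the transposed matrices.

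\subsection{Filtrations}
A \emph{filtration} of $V$ is a real function on $V\setminus\{0\}$ of the form
$$\varphi=\sum_{i=1}^rc_i\un_{X_i},$$
where $X_1\subset\dots\subset X_r=V$ are subspaces, $\un_X$ is the indicator function of $X$, $c_1,\dots,c_{r-1}\ge0$, and $c_r\in\RR$. For every real $t$, the set $\varphi^t=\{0\}\cup\{v\mid\varphi(v)\ge t\}$ is a subspace. Filtrations are stable under adding constants and multiplying by positive numbers. The group $\GL(V)$ acts on them by $A\varphi=\sum c_i\un_{AX_i}$.

Let $\psi=\sum_{j=1}^sc'_j\un_{Y_j}$ be a second filtration. Any two chains of subspaces admit a common \emph{adapted basis}, that is, a basis such that each member of either chain is spanned by basis vectors. We set
\begin{equation}\label{eq-pair}
\pair{\varphi,\psi}=\frac1n\sum_{i,j}c_ic'_j\dim(X_i\cap Y_j)=\frac1n\sum_e\varphi(e)\psi(e),
\end{equation}
where $e$ runs over such a basis. In the first sum, the terms with $i<r$ and $j<s$ have non-negative coefficients, and the other terms depend only on the dimensions of the $X_i$ and $Y_j$. The pairing is symmetric and $\GL(V)$-invariant. We write
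$$\|\varphi\|=\pair{\varphi,\varphi}^{1/2},\qquad m(\varphi)=\pair{\varphi,1},\qquad\sigma(\varphi)=\|\varphi-m(\varphi)\|,$$
$$\dist(\varphi,\psi)=\bigl(\|\varphi\|^2+\|\psi\|^2-2\pair{\varphi,\psi}\bigr)^{1/2},$$
and we call $\varphi$ \emph{centered} if $m(\varphi)=0$. By \eqref{eq-pair}, any Euclidean identity or inequality involving only two filtrations and constants remains valid. This applies in particular to the Cauchy--Schwarz inequality.

The \emph{degree} of a subspace $Y$ with respect to $\varphi$ is
$$\deg_\varphi(Y)=\sum_ic_i\dim(X_i\cap Y),\qquad\text{so that}\qquad\pair{\varphi,\psi}=\frac1n\sum_jc'_j\deg_\varphi(Y_j).$$

\subsection{Graded pieces}
Let $0=W_0\subsetneq\dots\subsetneq W_s=V$ be a chain of subspaces, and set $w_j=\dim(W_j/W_{j-1})/n$. For a subspace $X$, let $\gr_jX$ be the image of $X\cap W_j$ in $W_j/W_{j-1}$. A filtration $\varphi$ induces filtrations $\varphi_j=\sum_ic_i\un_{\gr_jX_i}$ of these quotients, and
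\begin{equation}\label{eq-induced}
\deg_{\varphi_j}(Y/W_{j-1})=\deg_\varphi(Y)-\deg_\varphi(W_{j-1})\qquad\text{for }W_{j-1}\subset Y\subset W_j.
\end{equation}

\begin{lem}\label{lem-gr}
Let $\varphi$, $\psi$, $\chi$ be filtrations of $V$.
\begin{enumerate}[\rm(a)]
\item We have $\pair{\varphi,\psi}\le\sum_jw_j\pair{\varphi_j,\psi_j}$ and $\|\varphi\|^2=\sum_jw_j\|\varphi_j\|^2$.
\item We have $\dist(\varphi,\chi)\le\dist(\varphi,\psi)+\dist(\psi,\chi)$.
\end{enumerate}
\end{lem}

\begin{proof}
For subspaces $X$ and $Y$,
$$\dim(X\cap Y)=\sum_j\dim\gr_j(X\cap Y)\le\sum_j\dim(\gr_jX\cap\gr_jY),$$
with equality if one of them contains the other. Part (a) follows from \eqref{eq-pair}.

Now choose a basis $e_1,\dots,e_n$ adapted to $\varphi$ and $\chi$, and let $W_j$ be spanned by $e_1,\dots,e_j$. The graded pieces of a filtration then form a vector of $\RR^n$, and $\varphi_j=\varphi(e_j)$, $\chi_j=\chi(e_j)$. For the normalized Euclidean norm, passing to these vectors preserves $\dist(\varphi,\chi)$. By Part (a), it does not increase the other two distances. This proves Part (b).
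\end{proof}

\subsection{Harder--Narasimhan filtrations}
A real function $f$ on the subspaces of $V$ is \emph{admissible} if it takes finitely many values, $f(0)=0$, and
$$f(Y)+f(Y')\le f(Y+Y')+f(Y\cap Y')$$
for all $Y,Y'$. The functions $Y\mapsto\dim(X\cap Y)$ and $Y\mapsto-\dim Y$ are admissible. Hence so are the functions $\deg_\varphi$ and their averages.

\begin{lem}\label{lem-HN}
Let $f$ be admissible. There is a filtration $\chi$, with values $\mu_1>\dots>\mu_s$ and subspaces $V_j=\chi^{\mu_j}$, such that:
\begin{enumerate}[\rm(a)]
\item $f(Y)\le\deg_\chi(Y)$ for every subspace $Y$, with equality for $Y=V_1,\dots,V_s$;
\item every automorphism of the lattice of subspaces which preserves $f$ fixes each $V_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $V_0=0$, and suppose that $V_{j-1}\ne V$ has been constructed. Let $\mu_j$ be the least real number such that
$$g(Y)=f(Y)-f(V_{j-1})-\mu_j\dim(Y/V_{j-1})\le0\qquad\text{for all }Y\supset V_{j-1}.$$
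If $g(Y)=g(Y')=0$, then $g(Y+Y')\ge-g(Y\cap Y')\ge0$. So there is a largest subspace $V_j$ on which $g$ vanishes, and it strictly contains $V_{j-1}$. The maximality of $V_j$ gives $\mu_{j+1}<\mu_j$. Let $\chi$ take the value $\mu_j$ on $V_j\setminus V_{j-1}$. No choice has been made, whence Part (b), and $f(V_j)=\deg_\chi(V_j)$ by construction.

For any subspace $Y$, set $Y_j=Y\cap V_j$. Then
$$f(Y_j)-f(Y_{j-1})\le f(Y_j+V_{j-1})-f(V_{j-1})\le\mu_j\dim(Y_j/Y_{j-1}).$$
Summing over $j$ gives Part (a).
\end{proof}

We call $\chi$ the \emph{Harder--Narasimhan filtration} of $f$.

\section{The spectral gap of a tuple}\label{sect-gap}

This section introduces the spectral parameter and shows that it has the main properties of the second singular value of a graph. The results are stated in Sections~\ref{sect-def} and~\ref{sect-mix}. Their proofs rely on a Markov operator, which is constructed in Section~\ref{sect-markov}.

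\subsection{The spectral parameter}\label{sect-def}
Let $T=(A_i)$ be a tuple on a space $V$ of dimension $n\ge2$. For filtrations $\varphi$ and $\psi$ of $V$, set
$$T(\varphi,\psi)=\av_i\pair{A_i\varphi,\psi}.$$
The \emph{spectral parameter} $\lambda(T)$ is the least $\lambda\ge0$ such that $T(\varphi,\psi)\le\lambda\|\varphi\|\|\psi\|$ for all centered $\varphi$ and $\psi$. It lies in $[0,1]$, and for arbitrary filtrations we have
\begin{equation}\label{eq-lambda}
T(\varphi,\psi)\le m(\varphi)m(\psi)+\lambda(T)\sigma(\varphi)\sigma(\psi).
\end{equation}
The \emph{spectral gap} of $T$ is $1-\lambda(T)$.

\begin{thm}\label{thm-gap}
Let $S$ and $T$ be tuples on $V$.
\begin{enumerate}[\rm(a)]
\item We have $\lambda(ST)\le\lambda(S)\lambda(T)$.
\item We have $1-\lambda(T)\le2h(T)$.
\item If $T$ is lazy, then $1-\lambda(T)\ge h(T)^2/4$.
\end{enumerate}
In particular, for a family of tuples $T$ of bounded degree, the following conditions are equivalent:
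\begin{enumerate}[\rm(i)]
\item The tuples $T$ and $T^\top$ are dimension expanders;
\item The spectral gap of $T^\flat$ is bounded away from $0$.
\end{enumerate}
\end{thm}

The proof is given in Section~\ref{sect-proof-gap}.

\begin{rem}
The transposes cannot be omitted from (i). Indeed a tuple may expand all subspaces of dimension at most $n/2$ while preserving a hyperplane, and then no power of it mixes. The one-sided expansion $h_+$ has a spectral description of its own, see Remark~\ref{rem-onesided}.
\end{rem}

\subsection{Mixing and hitting}\label{sect-mix}
Part (a) below is the analogue of the expander mixing lemma. Part (b) is the analogue of the random walk estimate of Ajtai, Koml\'os and Szemer\'edi \cite{AKS}.

\begin{thm}\label{thm-mix}
Let $T=(A_i)$ be a tuple on $V$ and $\lambda=\lambda(T)$. Let $X$ and $Y$ be subspaces of dimensions $\alpha n$ and $\beta n$.
\begin{enumerate}[\rm(a)]
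\item We have
$$\av_i\frac{\dim(A_iX\cap Y)}n\le\alpha\beta+\lambda\sqrt{\alpha(1-\alpha)\beta(1-\beta)}.$$
\item Choose indices $i_1,\dots,i_s$ independently and uniformly, and set $Y_0=Y$ and $Y_j=Y\cap A_{i_j}Y_{j-1}$. Then the expectation of $\dim Y_s$ is at most
$$\bigl(\beta+\lambda(1-\beta)\bigr)^s\dim Y.$$
\end{enumerate}
\end{thm}

The proof is given in Section~\ref{sect-proof-mix}. Note that only an upper bound can be expected in Part (a), since small subspaces in general position do not meet.

By Theorem~\ref{thm-gap}, the tuple $(T^\flat)^t$ satisfies these estimates with $\lambda\le(1-h(T)^2/16)^t$. So any positive edge expansion can be amplified to nearly perfect mixing.

\begin{cor}\label{cor-exist}
For every $\varepsilon>0$ there is an integer $d$ such that, for every field $\kk$ and all sufficiently large $n$, there is a tuple $T$ of degree $d$ on $\kk^n$ with $\lambda(T)\le\varepsilon$.
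\end{cor}

\begin{proof}
By \cite{BY}, there are absolute constants $d_0$ and $c>0$ and, for all large $n$, matrices $M_1,\dots,M_{d_0}$ of size $n$ such that $\dim\sum_iM_iX\ge(1+c)\dim X$ whenever $\dim X\le n/2$. Every square matrix of size at least $2$ over a field is a sum of two invertible matrices \cite{Zel}. Let $T_0$ consist of such summands of the $M_i$ and of their transposes. By \eqref{eq-vertex} we have $h(T_0)\ge c/4d_0$. Take for $T$ a suitable power of $T_0^\flat$.
\end{proof}

\subsection{The Markov operator}\label{sect-markov}
Given a tuple $T=(A_i)$ and a filtration $\varphi$, we denote by $P_T\varphi$ the Harder--Narasimhan filtration of the admissible function $f=\av_i\deg_{A_i\varphi}$.

\begin{lem}\label{lem-markov}
The operator $P_T$ has the following properties:
\begin{enumerate}[\rm(a)]
\item $T(\varphi,\psi)\le\pair{P_T\varphi,\psi}$ for every $\psi$, with equality for $\psi=P_T\varphi$;
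\item $m(P_T\varphi)=m(\varphi)$ and $\sigma(P_T\varphi)\le\lambda(T)\sigma(\varphi)$;
\item if $\varphi\ge0$, then $P_T\varphi\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\chi=P_T\varphi$. For $\psi=\sum c'_j\un_{Y_j}$ we have
$$T(\varphi,\psi)=\frac1n\sum_jc'_jf(Y_j)\qquad\text{and}\qquad\pair{\chi,\psi}=\frac1n\sum_jc'_j\deg_\chi(Y_j).$$
Only the coefficient of $V$ can be negative, and $f(V)=\deg_\chi(V)$. So Lemma~\ref{lem-HN} gives Part (a) and the equality $m(\chi)=m(\varphi)$. By \eqref{eq-lambda},
$$\sigma(\chi)^2=T(\varphi,\chi)-m(\varphi)^2\le\lambda(T)\sigma(\varphi)\sigma(\chi),$$
which completes Part (b). Finally, if $\varphi\ge0$ then $f$ is non-decreasing, so the numbers $\mu_j$ of Lemma~\ref{lem-HN} are non-negative.
\end{proof}

By Parts (a) and (b), $\lambda(T)$ is the supremum of $\|P_T\varphi\|$ over the centered filtrations $\varphi$ of norm $1$.

\subsection{Proof of Theorem~\ref{thm-gap}}\label{sect-proof-gap}
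We need two lemmas. The first one adapts the classical level set argument for Cheeger's inequality.

\begin{lem}\label{lem-coarea}
Let $\varphi$ be a filtration and $\eta\ge0$. Assume that $\delta_T(\varphi^t)\ge\eta\dim\varphi^t$ for all $t>0$ and $\delta_T(\varphi^t)\ge\eta\codim\varphi^t$ for all $t<0$. Then
$$\av_i\dist(A_i\varphi,\varphi)^2\ge\eta^2\|\varphi\|^2.$$
\end{lem}

\begin{proof}
Let $A$ be an entry of $T$, and choose a basis adapted to $\varphi$ and $A\varphi$. For $e$ in this basis, set $a_e=\varphi(e)$ and $b_e=(A\varphi)(e)$. For each $t$, the number of vectors $e$ such that exactly one of $a_e,b_e$ is at least $t$ equals $2\delta_A(\varphi^t)$. With $g(t)=t|t|$, we obtain
$$\int_\RR4|t|\,\delta_A(\varphi^t)\,dt=\sum_e|g(a_e)-g(b_e)|\le\sum_e|a_e-b_e|\,(|a_e|+|b_e|)\le2n\,\dist(A\varphi,\varphi)\|\varphi\|.$$
By hypothesis, the average of the left-hand side over the entries of $T$ is at least
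$$2\eta\int_0^\infty2t\dim\varphi^t\,dt+2\eta\int_{-\infty}^02|t|\codim\varphi^t\,dt=2\eta n\|\varphi\|^2.$$
Therefore $\av_i\dist(A_i\varphi,\varphi)\ge\eta\|\varphi\|$, and the lemma follows by convexity.
\end{proof}

\begin{lem}\label{lem-lazy}
If $T$ is lazy and $\|\varphi\|=\|\psi\|=1$, then
$$1-T(\varphi,\psi)\ge\tfrac14\av_i\dist(A_i\varphi,\varphi)^2.$$
\end{lem}

\begin{proof}
The left-hand side equals $\frac12\av_i\dist(A_i\varphi,\psi)^2$. Match the entries $A\ne1$ of $T$ with distinct identity entries, and use
$$\dist(A\varphi,\psi)^2+\dist(\varphi,\psi)^2\ge\tfrac12\dist(A\varphi,\varphi)^2,$$
which follows from Lemma~\ref{lem-gr}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gap}]
Write $S=(B_j)$, and let $\varphi,\psi$ be centered. By Lemma~\ref{lem-markov},
\begin{align*}
(ST)(\varphi,\psi)&=\av_jT(\varphi,B_j^{-1}\psi)\le\av_j\pair{P_T\varphi,B_j^{-1}\psi}\\
&=S(P_T\varphi,\psi)\le\lambda(S)\lambda(T)\|\varphi\|\|\psi\|.
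\end{align*}
This is Part (a).

Let $X$ be a subspace of dimension $\alpha n$, with $0<\alpha<1$. Taking $\varphi=\psi=\un_X$ in \eqref{eq-lambda} gives
$$\delta_T(X)\ge(1-\lambda(T))\,\alpha(1-\alpha)n\ge\tfrac12(1-\lambda(T))\min(\dim X,\codim X).$$
This is Part (b).

For Part (c), let $\varphi,\psi$ be centered of norm $1$. Choose a real number $c$ such that $\dim\varphi^t\le n/2$ for $t>c$ and $\dim\varphi^t\ge n/2$ for $t<c$. Lemma~\ref{lem-coarea} applies to $\varphi-c$, with $\eta=h(T)$. Subtracting a constant from $\varphi$ does not change $\dist(A_i\varphi,\varphi)$, and $\|\varphi-c\|\ge1$. Hence $\av_i\dist(A_i\varphi,\varphi)^2\ge h(T)^2$, and Lemma~\ref{lem-lazy} gives the result.

The last assertion follows, since $h(T^\flat)=h(T)/2$.
\end{proof}

\begin{rem}\label{rem-onesided}
Let $\gamma_+(T)$ be the infimum of $1-T(\varphi,\varphi)$ over the filtrations $\varphi\ge0$ of norm $1$ which vanish outside a subspace of dimension at most $n/2$. Then
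$$h_+(T)^2/2\le\gamma_+(T)\le h_+(T).$$
The lower bound is Lemma~\ref{lem-coarea}, and the upper bound is obtained from multiples of indicator functions.
\end{rem}

\subsection{Proof of Theorem~\ref{thm-mix}}\label{sect-proof-mix}
Part (a) is the inequality \eqref{eq-lambda} for $\varphi=\un_X$ and $\psi=\un_Y$.

We turn to Part (b). If $\varphi=\sum c_i\un_{X_i}$ is non-negative, then $\varphi_Y=\sum c_i\un_{X_i\cap Y}$ is again a non-negative filtration. By \eqref{eq-pair}, $\pair{\varphi_Y,\psi}=\pair{\varphi,\psi_Y}$ for all $\varphi,\psi\ge0$. Define non-negative filtrations by $\chi_0=\un_Y$ and $\chi_j=(P_T\chi_{j-1})_Y$. Denoting expectation by $\mathbb E$, we claim that
\begin{equation}\label{eq-dominate}
\mathbb E\pair{\un_{Y_j},\psi}\le\pair{\chi_j,\psi}\qquad\text{for all }\psi\ge0.
\end{equation}
This is clear for $j=0$. Assuming it for $j-1$, we get
\begin{align*}
\mathbb E\pair{\un_{Y_j},\psi}&=\av_i\mathbb E\pair{\un_{Y_{j-1}},A_i^{-1}\psi_Y}\le T(\chi_{j-1},\psi_Y)\\
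&\le\pair{P_T\chi_{j-1},\psi_Y}=\pair{\chi_j,\psi}.
\end{align*}

Set $\kappa=\beta+\lambda(1-\beta)$. Since $m(\chi_j)=\pair{\chi_j,\un_Y}\le\sqrt\beta\,\|\chi_j\|$, we have
$$m(\chi_j)^2+\lambda\sigma(\chi_j)^2=\lambda\|\chi_j\|^2+(1-\lambda)m(\chi_j)^2\le\kappa\|\chi_j\|^2.$$
Lemma~\ref{lem-markov}(b) and the Cauchy--Schwarz inequality now give
$$\|\chi_j\|^2=\pair{P_T\chi_{j-1},\chi_j}\le m(\chi_{j-1})m(\chi_j)+\lambda\sigma(\chi_{j-1})\sigma(\chi_j)\le\kappa\|\chi_{j-1}\|\|\chi_j\|.$$
So $\|\chi_s\|\le\kappa^s\sqrt\beta$. Taking $\psi=1$ in \eqref{eq-dominate}, we conclude that
$$\mathbb E\dim Y_s\le n\,m(\chi_s)\le\kappa^s\beta n.$$
This completes the proof. \qed

\section{Zig-zag products which do not expand}\label{sect-false}

For graphs, the spectral gap of a zig-zag product is bounded below in terms of the gaps of its two factors, whatever their sizes. We show here that no such bound exists for dimension expanders.

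\subsection{The zig-zag product}
Let $T=(A_j)_{0\le j<D}$ be a tuple of degree $D$ on $V$, and let $E=\kk^D$, with standard basis $(e_j)$. The \emph{rotation operator} of $T$ is the automorphism $R$ of $E\otimes V$ defined by
$$R(e_j\otimes v)=e_j\otimes A_jv.$$
Let $S=(B_a)$ be a tuple of degree $d$ on $E$. The \emph{zig-zag product} of $T$ and $S$ is the tuple
$$T\zz S=\bigl((B_b^{-1}\otimes1)\,R\,(B_a\otimes1)\bigr)_{a,b}$$
of degree $d^2$ on $E\otimes V$. Up to the choice of inverting the last factor, this is the product of \cite{RVW} for permutation matrices and that of \cite{BST} for unitary matrices.

\begin{thm}\label{thm-false}
Let $\kk$ be algebraically closed. There is a constant $c>0$ with the following property. For every $\varepsilon>0$ there are constants $d$ and $C$ such that, for infinitely many $D$ and all sufficiently large even $n$, there exist a tuple $S$ of degree $d$ on $\kk^D$ and a tuple $T$ of degree $D$ on $\kk^n$ satisfying
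$$\lambda(S)\le\varepsilon,\qquad\lambda(T)\le1-c,\qquad h_+(T\zz S)\le C/D.$$
\end{thm}

By Theorem~\ref{thm-gap}, we then have $h(S)\ge(1-\varepsilon)/2$ and $h(T)\ge c/2$. So the failure does not depend on our definition of $\lambda$. The theorem is proved in Section~\ref{sect-proof-false}.

\subsection{An expander with an approximate endomorphism}\label{sect-small}
Let $\kk$ be algebraically closed. Choose $q\in\{3,4\}$ and $w\ge1$, both invertible in $\kk$, and set
$$D=qw\qquad\text{and}\qquad K=q^3.$$
Let $\omega\in\kk$ be a root of unity of order $KD$. Then $\theta=\omega^{Kq}$ has order $w$.

We describe $E=\kk^D$ in two ways. First, writing $j=uw+v$ with $0\le u<q$ and $0\le v<w$ identifies $E$ with $\kk^q\otimes\kk^w$. Let $M_1,\dots,M_{q^2}$ be invertible matrices spanning $\End(\kk^q)$, acting on the first factor. Secondly, the map $f\mapsto(f(\omega^j))_{0\le j<D}$ identifies the polynomials of degree less than $D$ with $E$. For $0\le k<K$, let $Q_k$ be the automorphism of $E$ given by
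$$(Q_kf)(x)=f(\omega^{-kD}x).$$
Consider the tuple $S_0=(Q_kM_i)_{k,i}$, of degree $q^5$, and the diagonal matrix $\Theta$ defined by $\Theta e_j=\theta^je_j$.

\begin{prop}\label{prop-small}
With these notations:
\begin{enumerate}[\rm(a)]
\item Every entry $B$ of $S_0$ satisfies $\rk(B\Theta-\Theta B)\le q^4$.
\item If $X\subset E$ and $0<\dim X\le D/2$, then $\dim\bigl(X+\sum_{B\in S_0}BX\bigr)>\frac{16}{15}\dim X$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\theta^w=1$, the matrix $\Theta$ acts only on the factor $\kk^w$, so it commutes with the $M_i$. On polynomials of degree less than $D-Kq$, it is multiplication by $x^{Kq}$. These polynomials form a $Q_k$-stable subspace of codimension at most $Kq=q^4$, and $(\omega^{-kD})^{Kq}=1$. So $Q_k\Theta-\Theta Q_k$ vanishes on this subspace, which proves Part (a).

For Part (b) we use a folded Wronskian, following \cite{GK,FG}. Set $X'=X+\sum_BBX$, $r=\dim X$ and $r'=\dim X'$. Suppose that $r'\le\frac{16}{15}r$.

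One of the $q$ projections of $X$ to $\kk^w$ has dimension at least $r/q$. Applying to $X$ a suitable matrix unit of $\End(\kk^q)$, we obtain a subspace $Z$ of dimension at least $r/q$ supported on the last $w$ coordinates. The matrix unit is a linear combination of the $M_i$, so $Q_kZ\subset X'$ for all $k$. The polynomials in $Q_kZ$ vanish at $\omega^{kD+j}$ for $0\le j<D-w$.

Choose a basis $g_1,\dots,g_{r'}$ of $X'$ consisting of monic polynomials of distinct degrees $d_1,\dots,d_{r'}$, and set
$$W(x)=\det\bigl(g_i(\omega^lx)\bigr)_{1\le i\le r',\ 0\le l<r'}.$$
Its leading coefficient is the Vandermonde determinant of the distinct elements $\omega^{d_i}$. So $W$ is a non-zero polynomial of degree at most $r'D$.

Let $x=\omega^{kD+j}$ with $0\le k<K$ and $0\le j\le D-w-r'$. The map $g\mapsto(g(\omega^lx))_{l<r'}$ vanishes on $Q_kZ$. So the above matrix has corank at least $r/q$ at $x$, and $W$ vanishes at $x$ to order at least $r/q$. These points $x$ are distinct, and
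$$D-w-r'\ge\tfrac23D-\tfrac8{15}D=\tfrac2{15}D.$$
Counting zeros with multiplicities, we get
$$r'D\ge K\cdot\tfrac2{15}D\cdot\tfrac rq\ge\tfrac{18}{15}rD,$$
which contradicts the assumption on $r'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-false}}\label{sect-proof-false}
The large factor is obtained from the following factorization.

\begin{lem}\label{lem-factor}
Let $V=L\oplus L'$. Every $g\in\GL(V)$ can be written $g=pp'p''$, where $p$ and $p''$ preserve $L$, and $p'$ preserves $L'$.
\end{lem}

\begin{proof}
The subspaces $L$ and $gL$ have the same dimension, so they have a common complement $M$. Choose $p$ with $pL=L$ and $pL'=M$. Then $p^{-1}gL$ is a complement of $L'$, so there is $p'$ with $p'L'=L'$ and $p'L=p^{-1}gL$. The map $p''=p'^{-1}p^{-1}g$ preserves $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-false}]
We keep the notations of Section~\ref{sect-small}, with $q$ fixed and $w$ large.

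We first construct $S$. Let $S_1$ consist of the entries of $S_0$ and their transposes. By Proposition~\ref{prop-small} and \eqref{eq-vertex}, $h(S_1)\ge1/(30q^5)$. By Theorem~\ref{thm-gap}, there is an integer $t$, independent of $w$, such that $S=(S_1^\flat)^t$ satisfies $\lambda(S)\le\varepsilon$. The degree of $S$ is independent of $w$. The function $B\mapsto\rk(B\Theta-\Theta B)$ is subadditive on products, and it is invariant under transposition because $\Theta$ is diagonal. Hence
\begin{equation}\label{eq-commut}
\rk(B\Theta B^{-1}-\Theta)\le tq^4\qquad\text{for every entry $B$ of $S$}.
\end{equation}

Next we construct $T$. Let $V=\kk^2\otimes V_0$ have large even dimension $n$. By Corollary~\ref{cor-exist} and Theorem~\ref{thm-gap}(b), there is a tuple $(g_0,\dots,g_{e-1})$ on $V$ with edge expansion at least $1/4$, where $e$ is an absolute constant. Assume $w\ge2e$. For $0\le v<w$, set
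$$L_v=\kk(1,\theta^v)\otimes V_0.$$
Any two of these subspaces are complementary. For $0\le i<e\lfloor w/2e\rfloor$, apply Lemma~\ref{lem-factor} to $L_{2i}$ and $L_{2i+1}$, and write
$$g_{i\bmod e}=A_{2i}\,A_{2i+1}\,A_{w+2i}.$$
Set $A_j=1$ for the remaining indices $j<D$, and let $T=(A_j)$. Each $A_j$ preserves $L_{j\bmod w}$. At most $3w/2\le D/2$ entries differ from the identity, so $T$ is lazy. By \eqref{eq-delta},
$$D\,\delta_T\ge\Bigl\lfloor\frac w{2e}\Bigr\rfloor\sum_{i<e}\delta_{g_i}\ge\frac w4\av_i\delta_{g_i}.$$
Thus $h(T)\ge1/(16q)\ge1/64$, and Theorem~\ref{thm-gap}(c) gives $\lambda(T)\le1-c$ with $c=2^{-14}$.

Finally, consider the subspace
$$X=\bigoplus_{0\le j<D}e_j\otimes L_{j\bmod w}$$
of $E\otimes V$. It has dimension $Dn/2$, and $RX=X$. Identifying $E\otimes V$ with $(E\otimes V_0)\oplus(E\otimes V_0)$, we see that $X$ is the graph of $\Theta\otimes1$, and $(B\otimes1)X$ is the graph of $B\Theta B^{-1}\otimes1$. By \eqref{eq-commut}, $\delta_{B\otimes1}(X)\le tq^4n/2$ for every entry $B$ of $S$. It follows from \eqref{eq-delta} that $\delta_{T\zz S}(X)\le tq^4n$. Therefore $h_+(T\zz S)\le2tq^4/D$.
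\end{proof}

\begin{rem}
The subspace $X$ is almost invariant under every word of bounded length in $R$, the $B_a\otimes1$, and their inverses. So the same example rules out the replacement product, and any other product defined by such words.
\end{rem}

\section{Complete expansion and the zig-zag theorem}\label{sect-zigzag}

In the counterexample, the tuple $S$ expands the subspaces of $E$, but its action on $E\otimes V$ has almost invariant subspaces far from all the subspaces $E\otimes Y$. In this section we measure expansion in the presence of a multiplicity space $V$, and show that this restores the zig-zag theorem. The results are stated in Section~\ref{sect-complete} and proved in the subsections which follow it.

\subsection{The complete spectral parameter}\label{sect-complete}
Let $S=(B_a)$ be a tuple on a space $E$ of dimension $D\ge2$. For any space $V$, we let $S$ act on $E\otimes V$ through the first factor, and we write $B_a$ for $B_a\otimes1$.

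A filtration $\chi=\sum c_i\un_{X_i}$ of $V$ gives a filtration $\iota\chi=\sum c_i\un_{E\otimes X_i}$ of $E\otimes V$. The map $\iota$ preserves the pairing. A filtration $\varphi$ of $E\otimes V$ is \emph{balanced} if it is centered and $\deg_\varphi(E\otimes Y)\le0$ for every subspace $Y$ of $V$. Equivalently, $\pair{\varphi,\iota\chi}\le0$ for every filtration $\chi$ of $V$.

The \emph{complete spectral parameter} $\lc(S)$ is the least $\lambda\ge0$ such that
$$S(\varphi,\psi)\le\lambda\|\varphi\|\|\psi\|$$
for every non-zero space $V$, every balanced filtration $\varphi$ of $E\otimes V$, and every filtration $\psi$ of $E\otimes V$. Taking $V=\kk$, we see that $\lambda(S)\le\lc(S)\le1$.

\begin{thm}\label{thm-zigzag}
Let $\kk$ be any field, $T$ a tuple of degree $D$ on a space $V$ of dimension at least $2$, and $S$ a tuple on $\kk^D$. Then
$$1-\lambda(T\zz S)\ge\bigl(1-\lc(S)\bigr)^2\bigl(1-\lambda(T)\bigr).$$
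In particular, $\lambda(T\zz S)\le\lambda(T)+2\lc(S)$.
\end{thm}

This is the bound obtained for graphs in \cite{RTV}. It is proved in Section~\ref{sect-proof-zigzag}.

\begin{rem}
Theorems~\ref{thm-false} and~\ref{thm-zigzag} together show that $\lc(S)$ can be arbitrarily close to $1$ while $\lambda(S)$ is arbitrarily small. This differs from the unitary setting, where the norm of an operator on a Hilbert space is unchanged by tensoring with an identity.
\end{rem}

Now let $\kk=\CC$, let $E$ be Hermitian, and let $S=(B_a)$ be a tuple of unitary operators. Denote by $\lambda^{\mathrm q}(S)$ the norm of the map $\Phi\mapsto\av_aB_a\Phi B_a^*$ on the space of traceless operators, endowed with the Hilbert--Schmidt norm. This is the parameter which defines quantum expanders.

\begin{thm}\label{thm-quantum}
Every tuple $S$ of unitary operators satisfies $\lc(S)\le\lambda^{\mathrm q}(S)$.
\end{thm}

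\begin{cor}\label{cor-char0}
For every $\varepsilon>0$ there is an integer $d$ such that, for every $D\ge2$, there is a tuple $S$ of degree $d$ in $\GL_D(\mathbb Z)$ satisfying $\lc(S)\le\varepsilon$ over every field of characteristic zero.

Consequently, for every tuple $T$ of degree $D$ over such a field, the tuple $T\zz S$ has degree $d^2$ and satisfies $\lambda(T\zz S)\le\lambda(T)+2\varepsilon$.
\end{cor}

The theorem and its corollary are proved in Section~\ref{sect-proof-quantum}. Over an arbitrary field we have a weaker statement, which is proved in Section~\ref{sect-proof-cube}.

\begin{prop}\label{prop-cube}
For every field $\kk$ and every $r\ge1$, there is a tuple $S$ of degree at most $16r$ on $\kk^{2^r}$ such that $1-\lc(S)\ge1/(4r^2)$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm-zigzag}}\label{sect-proof-zigzag}
For graphs, one decomposes a function into its conditional expectation and an orthogonal part. A filtration has no such decomposition, but it acquires one on passing to the graded pieces of a Harder--Narasimhan filtration. This gives the following estimate.

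\begin{lem}\label{lem-key}
Set $\kappa=\lc(S)$. For every filtration $\varphi$ of $E\otimes V$, there is a filtration $\chi$ of $V$ with $m(\chi)=m(\varphi)$ and $\|\chi\|\le\|\varphi\|$, such that
$$S(\varphi,\psi)\le(1-\kappa)\pair{\iota\chi,\psi}+\kappa\|\varphi\|\|\psi\|$$
for every filtration $\psi$ of $E\otimes V$.
\end{lem}

\begin{proof}
The function $f(Y)=\deg_\varphi(E\otimes Y)/D$ is admissible. Let $\chi$ be its Harder--Narasimhan filtration, with values $\mu_j$ and subspaces $V_j$. We take graded pieces with respect to the chain $(E\otimes V_j)$, with weights $w_j$ as in Lemma~\ref{lem-gr}.

For $V_{j-1}\subset Y\subset V_j$, Equation \eqref{eq-induced} and Lemma~\ref{lem-HN} give
$$\deg_{\varphi_j}\bigl(E\otimes(Y/V_{j-1})\bigr)=D\bigl(f(Y)-f(V_{j-1})\bigr)\le\mu_jD\dim(Y/V_{j-1}),$$
with equality for $Y=V_j$. This means that $m(\varphi_j)=\mu_j$ and that $\varphi_j-\mu_j$ is balanced. In particular $m(\chi)=m(\varphi)$ and
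$$\|\chi\|^2=\sum_jw_j\mu_j^2\le\sum_jw_j\|\varphi_j\|^2=\|\varphi\|^2.$$

Applying the definition of $\kappa$ to $\varphi_j-\mu_j$ and $\psi_j-m(\psi_j)$, we obtain
\begin{align*}
S(\varphi_j,\psi_j)&\le\mu_jm(\psi_j)+\kappa\sigma(\varphi_j)\sigma(\psi_j)\\
&=(1-\kappa)\mu_jm(\psi_j)+\kappa\bigl(m(\varphi_j)m(\psi_j)+\sigma(\varphi_j)\sigma(\psi_j)\bigr)\\
&\le(1-\kappa)\mu_jm(\psi_j)+\kappa\|\varphi_j\|\|\psi_j\|.
\end{align*}
The $B_a$ preserve the chain, so $(B_a\varphi)_j=B_a\varphi_j$. By Lemma~\ref{lem-gr}(a),
$$S(\varphi,\psi)\le\sum_jw_jS(\varphi_j,\psi_j)\qquad\text{and}\qquad\sum_jw_j\|\varphi_j\|\|\psi_j\|\le\|\varphi\|\|\psi\|.$$
Finally $\sum_jw_j\mu_jm(\psi_j)=\pair{\iota\chi,\psi}$, by \eqref{eq-induced} and summation by parts. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-zigzag}]
Let $\varphi$ and $\psi$ be centered filtrations of $E\otimes V$ of norm $1$. Let $\chi$ and $\chi'$ be the filtrations of $V$ attached to them by Lemma~\ref{lem-key}. These are centered and have norm at most $1$. Using the lemma for $\varphi$ and then for $\psi$, we get
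\begin{align*}
(T\zz S)(\varphi,\psi)&=\av_bS(\varphi,R^{-1}B_b\psi)\\
&\le(1-\kappa)\av_b\pair{\iota\chi,R^{-1}B_b\psi}+\kappa\\
&=(1-\kappa)\,S(\psi,R\iota\chi)+\kappa\\
&\le(1-\kappa)^2\pair{\iota\chi',R\iota\chi}+(1-\kappa)\kappa+\kappa.
\end{align*}
For subspaces $X$ and $Y$ of $V$, we have
$$R(E\otimes X)\cap(E\otimes Y)=\bigoplus_je_j\otimes(A_jX\cap Y).$$
Hence $\pair{\iota\chi',R\iota\chi}=T(\chi,\chi')\le\lambda(T)$. We conclude that
$$\lambda(T\zz S)\le(1-\kappa)^2\lambda(T)+1-(1-\kappa)^2.\qedhere$$
\end{proof}

\subsection{Balanced filtrations and Hermitian forms}\label{sect-proof-quantum}
Here we prove Theorem~\ref{thm-quantum} and Corollary~\ref{cor-char0}. Let $E$ be a Hermitian space and $V=\CC^n$. The group $\GL(V)$ acts on $E\otimes V$ through the second factor, and it preserves the set of balanced filtrations.

Let $\tau$ be the normalized trace on $\End(E\otimes V)$, and set $\|\Phi\|_2=\tau(\Phi^*\Phi)^{1/2}$. To a filtration $\varphi=\sum_{i=1}^rc_i\un_{X_i}$ of $E\otimes V$ we attach the Hermitian operator $\widehat\varphi=\sum c_i\pi_{X_i}$, where $\pi_X$ is the orthogonal projection onto $X$. We have $\dim(X\cap Y)\le\Tr(\pi_X\pi_Y)$, with equality if one subspace contains the other. Therefore
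\begin{equation}\label{eq-hermitian}
\|\widehat\varphi\|_2=\|\varphi\|\qquad\text{and}\qquad\pair{\varphi,\psi}\le\tau(\widehat\varphi\,\widehat\psi).
\end{equation}

The next lemma is an instance of the Kempf--Ness principle \cite{KN}. Hermitian forms were used in this way for filtered spaces by Totaro \cite{Tot}. Since our weights are real, we give a proof.

\begin{lem}\label{lem-KN}
Let $\varphi$ be balanced and $\eta>0$. There is $g\in\GL(V)$ such that the orthogonal projection of $\widehat{g\varphi}$ onto $1\otimes\End(V)$ has norm at most $\eta$.
\end{lem}

\begin{proof}
Let $\xi_i$ be a unit vector spanning the top exterior power of $X_i$, and set
$$F(g)=\sum_{i=1}^rc_i\log\|g\xi_i\|\qquad\text{for }g\in\GL(V).$$
For a Hermitian operator $H$ on $V$,
$$\frac d{ds}F(e^{sH}g)\Big|_{s=0}=\sum_ic_i\Tr\bigl(\pi_{gX_i}(1\otimes H)\bigr)=\Tr\bigl(\widehat{g\varphi}\,(1\otimes H)\bigr).$$
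A smooth function which is bounded below on a complete Riemannian manifold has points of arbitrarily small gradient \cite{Eke}. Endowing $\GL(V)$ with a right invariant metric, we see that it suffices to bound $F$ from below.

By the singular value decomposition, we may assume that $g=e^Hu$, with $H$ real diagonal and $u$ unitary. Since the unitary group is compact, it is enough to find a bound valid for all $H$ and for $u$ near a given $u_0$.

An orthonormal basis of $E$ and the standard basis of $V$ give an orthonormal basis of $E\otimes V$. For a subset $I$ of this basis, let $H_I$ be the sum of the eigenvalues of $1\otimes H$ on the vectors of $I$. Let $\mathcal I_i$ index the non-zero Pl\"ucker coordinates of $u_0\xi_i$, and set $\nu_i(H)=\max_{I\in\mathcal I_i}H_I$. For $u$ near $u_0$, these coordinates of $u\xi_i$ have modulus at least some $a>0$. So
$$\log\|e^Hu\xi_i\|\ge\nu_i(H)+\log a\quad\text{for }i<r,\qquad\log\|e^Hu\xi_r\|=\nu_r(H).$$
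Since $c_i\ge0$ for $i<r$, it remains to show that $\sum_ic_i\nu_i(H)\ge0$.

Let $\chi$ be the filtration of $V$ such that $\chi^t$ is the sum of the eigenspaces of $-H$ with eigenvalue at least $t$. Choose a basis of $u_0X_i$ adapted to the restriction of $\iota\chi$. The components of highest $H$-weight of its vectors are linearly independent, and their exterior product is, up to a scalar, the component of highest weight of $u_0\xi_i$. Hence $\nu_i(H)=-\deg_{\iota\chi}(u_0X_i)$. Since $u_0\varphi$ is balanced,
$$\sum_ic_i\nu_i(H)=-Dn\,\pair{u_0\varphi,\iota\chi}\ge0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-quantum}]
Let $\varphi$ be balanced, $\psi$ arbitrary, and $\eta>0$. The action of $\GL(V)$ commutes with the $B_a$. So replacing $\varphi$ and $\psi$ by $g\varphi$ and $g\psi$ changes neither their norms nor $S(\varphi,\psi)$. By Lemma~\ref{lem-KN}, we may assume that $\widehat\varphi=\Phi_0+\Phi_1$, where $\Phi_0\in1\otimes\End(V)$ has norm at most $\eta$ and $\Phi_1\in\mathfrak{sl}(E)\otimes\End(V)$. Then \eqref{eq-hermitian} gives
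$$S(\varphi,\psi)\le\tau\bigl((\av_aB_a\widehat\varphi B_a^*)\,\widehat\psi\bigr)\le\bigl(\eta+\lambda^{\mathrm q}(S)\|\varphi\|\bigr)\|\psi\|.$$
Now let $\eta$ tend to $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-char0}]
By Kassabov's theorem \cite{Kas}, the symmetric groups have symmetric generating sets of bounded size whose Cayley graphs have spectral gaps bounded away from $0$. Adjoining identities and taking a fixed power, we obtain an integer $d$ and, for each $D$, a $d$-tuple in the symmetric group on $D+1$ letters whose average has norm at most $\varepsilon$ in every unitary representation without invariant vectors.

Let $S$ be the image of this tuple in the standard representation of dimension $D$, which is defined over $\mathbb Z$ and irreducible over $\CC$. The representation on traceless operators has no invariant vectors, so $\lambda^{\mathrm q}(S)\le\varepsilon$, as observed in \cite{LZ,Har}. By Theorem~\ref{thm-quantum}, $\lc(S)\le\varepsilon$ over $\CC$.

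Now let $\kk$ have characteristic zero, and let $\varphi,\psi$ be filtrations of $\kk^D\otimes\kk^n$, with $\varphi$ balanced. They are defined over a finitely generated subfield $\kk_0$, over which $\varphi$ is still balanced. Embed $\kk_0$ in $\CC$. Pairings are unchanged by extension of scalars, so we need only check that $\varphi$ remains balanced over $\CC$.

Suppose that it does not. Then the first subspace $V_1$ of the Harder--Narasimhan filtration of $Y\mapsto\deg_\varphi(\CC^D\otimes Y)$ satisfies $\deg_\varphi(\CC^D\otimes V_1)>0$. By Lemma~\ref{lem-HN}(b), $V_1$ is stable under $\mathrm{Aut}(\CC/\kk_0)$, whose fixed field is $\kk_0$. So $V_1$ is defined over $\kk_0$, a contradiction.

The last assertion follows from Theorem~\ref{thm-zigzag}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-cube}}\label{sect-proof-cube}

\begin{lem}\label{lem-group}
Let $\Gamma$ be a finite group acting on $E$, whose image spans $\End(E)$. The tuple formed by all the elements of $\Gamma$ satisfies $\lc(\Gamma)=0$.
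\end{lem}

\begin{proof}
Let $\varphi$ be a balanced filtration of $E\otimes V$. By Lemma~\ref{lem-HN}(b), the subspaces of $P_\Gamma\varphi$ are stable under $\Gamma$, hence under $\End(E)$. So $P_\Gamma\varphi=\iota\chi$ for some filtration $\chi$ of $V$. By Lemma~\ref{lem-markov}(a),
$$\|P_\Gamma\varphi\|^2=\av_{g\in\Gamma}\pair{g\varphi,\iota\chi}=\pair{\varphi,\iota\chi}\le0.$$
Thus $P_\Gamma\varphi=0$, and $\Gamma(\varphi,\psi)\le0$ for all $\psi$ by the same lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-cube}]
Let $G\subset\GL_2(\kk)$ be the group of the eight signed permutation matrices or, in characteristic $2$, the group $\GL_2(\mathbb F_2)$. In both cases $G$ spans $\End(\kk^2)$. So Lemma~\ref{lem-group} applies to $G^r$ acting on $E=(\kk^2)^{\otimes r}$.

Let $S'$ be the tuple of degree $r|G|$ formed by the elements of $G$ acting on one tensor factor, and set $S=(S')^\flat$. Let $\varphi$ be balanced of norm $1$. For $g=(g_1,\dots,g_r)$ in $G^r$, Lemma~\ref{lem-gr}(b) gives $\dist(g\varphi,\varphi)\le\sum_i\dist(g_i\varphi,\varphi)$, where $g_i$ acts on the $i$-th factor. Combining this with Lemma~\ref{lem-group}, we obtain
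$$2\le\av_{g\in G^r}\dist(g\varphi,\varphi)^2\le r^2\av_{B\in S'}\dist(B\varphi,\varphi)^2=2r^2\av_{B\in S}\dist(B\varphi,\varphi)^2.$$
By Lemma~\ref{lem-lazy}, $1-S(\varphi,\psi)\ge1/(4r^2)$ for every filtration $\psi$ of norm $1$.
\end{proof}

\begin{thebibliography}{LQWWZ}

\bibitem[AKS]{AKS} M.~Ajtai, J.~Koml\'os, E.~Szemer\'edi, \emph{Deterministic simulation in LOGSPACE}, Proc. 19th ACM Symposium on Theory of Computing, 1987.

\bibitem[BST]{BST} A.~Ben-Aroya, O.~Schwartz, A.~Ta-Shma, \emph{Quantum expanders: motivation and construction}, Theory Comput. \textbf{6} (2010).

\bibitem[BY]{BY} J.~Bourgain, A.~Yehudayoff, \emph{Expansion in $\mathrm{SL}_2(\mathbb R)$ and monotone expanders}, Geom. Funct. Anal. \textbf{23} (2013).

\bibitem[Cor]{Cor} C.~Cornut, \emph{On Harder--Narasimhan filtrations and their compatibility with tensor products}, Confluentes Math. \textbf{10} (2018).

\bibitem[DS]{DS} Z.~Dvir, A.~Shpilka, \emph{Towards dimension expanders over finite fields}, Combinatorica \textbf{31} (2011).

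\bibitem[DW]{DW} Z.~Dvir, A.~Wigderson, \emph{Monotone expanders: constructions and applications}, Theory Comput. \textbf{6} (2010).

\bibitem[Eke]{Eke} I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974).

\bibitem[FG]{FG} M.~A. Forbes, V.~Guruswami, \emph{Dimension expanders via rank condensers}, Proc. APPROX/RANDOM, 2015.

\bibitem[GK]{GK} V.~Guruswami, S.~Kopparty, \emph{Explicit subspace designs}, Combinatorica \textbf{36} (2016).

\bibitem[GRX]{GRX} V.~Guruswami, N.~Resch, C.~Xing, \emph{Lossless dimension expanders via linearized polynomials and subspace designs}, Combinatorica \textbf{41} (2021).

\bibitem[HH]{HH} M.~Hamada, H.~Hirai, \emph{Computing the nc-rank via discrete convex optimization on CAT(0) spaces}, SIAM J. Appl. Algebra Geom. \textbf{5} (2021).

\bibitem[Har]{Har} A.~W. Harrow, \emph{Quantum expanders from any classical Cayley graph expander}, Quantum Inf. Comput. \textbf{8} (2008).

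\bibitem[HLW]{HLW} S.~Hoory, N.~Linial, A.~Wigderson, \emph{Expander graphs and their applications}, Bull. Amer. Math. Soc. \textbf{43} (2006).

\bibitem[Kas]{Kas} M.~Kassabov, \emph{Symmetric groups and expander graphs}, Invent. Math. \textbf{170} (2007).

\bibitem[KN]{KN} G.~Kempf, L.~Ness, \emph{The length of vectors in representation spaces}, Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. 732, Springer, 1979.

\bibitem[LQWWZ]{LQWWZ} Y.~Li, Y.~Qiao, A.~Wigderson, Y.~Wigderson, C.~Zhang, \emph{On linear-algebraic notions of expansion}, arXiv:2212.13154.

\bibitem[LZ]{LZ} A.~Lubotzky, E.~Zelmanov, \emph{Dimension expanders}, J. Algebra \textbf{319} (2008).

\bibitem[MN]{MN} M.~Mendel, A.~Naor, \emph{Nonlinear spectral calculus and super-expanders}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{119} (2014).

\bibitem[RTV]{RTV} O.~Reingold, L.~Trevisan, S.~Vadhan, \emph{Pseudorandom walks on regular digraphs and the RL vs.\ L problem}, Proc. 38th ACM Symposium on Theory of Computing, 2006.

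\bibitem[RVW]{RVW} O.~Reingold, S.~Vadhan, A.~Wigderson, \emph{Entropy waves, the zig-zag graph product, and new constant-degree expanders}, Ann. of Math. \textbf{155} (2002).

\bibitem[Tot]{Tot} B.~Totaro, \emph{Tensor products of semistables are semistable}, Geometry and analysis on complex manifolds, World Scientific, 1994.

\bibitem[Zel]{Zel} D.~Zelinsky, \emph{Every linear transformation is a sum of nonsingular ones}, Proc. Amer. Math. Soc. \textbf{5} (1954).

\end{thebibliography}
\end{document}
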